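\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\CD}{{\mathcal D}}
\newcommand{\CI}{{\mathcal I}}
\newcommand{\CO}{{\mathcal O}}
\newcommand{\CP}{{\mathcal P}}
\newcommand{\CX}{{\mathcal X}}
\newcommand{\CZ}{{\mathcal Z}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\core}{core}

\title{A Simple Isomorphism Test for Graphs Excluding $K_{3,h}$ as a Minor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
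 Neuen (2021) proved that isomorphism of graphs without a $K_{3,h}$ minor can be decided in time $2^{\CO(h^4 \log h)}n^{\CO(1)}$.
 We give a short proof of this theorem, which also lowers the running time to $2^{\CO(h \log h)}n^{\CO(1)}$.
 For graphs of Euler genus $g$, this yields the bound $2^{\CO(g \log g)}n^{\CO(1)}$.

 The proof rests on one application of Menger's Theorem to the graph of color classes produced by Color Refinement.
 Apart from Color Refinement, the only subroutines are bipartite matching and the computation of pointwise stabilizers in permutation groups.
\end{abstract}

\section{Introduction}

No polynomial-time algorithm is known for deciding whether two graphs are isomorphic, although quasipolynomial time suffices by a theorem of Babai \cite{Babai16}.
The problem does become polynomial when the genus \cite{FilottiM80,Miller80}, the maximum degree \cite{Luks82} or the tree-width \cite{Bodlaender90} is bounded.
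In these classical algorithms the exponent grows with the parameter $k$, and much work has gone into replacing them by fixed-parameter tractable (fpt) algorithms, whose running time on $n$-vertex graphs is $f(k)n^{\CO(1)}$.

For tree-width, this was achieved by Lokshtanov, Pilipczuk, Pilipczuk and Saurabh \cite{LokshtanovPPS17}.
Kawarabayashi \cite{Kawarabayashi15} treated the Euler genus, and Lokshtanov et al.\ \cite{LokshtanovPPS22} the size of an arbitrary excluded minor.
The last two results depend on deep structure theory and come with no explicit bound on $f$.
Very recently, Ye, Chu and Lin announced an fpt algorithm for the maximum degree, with a proof of several hundred pages (see the account in \cite{ArunachalamDS26}).

The work closest to ours is that of Neuen \cite{Neuen21}, who decides isomorphism of $K_{3,h}$-minor-free graphs in time $2^{\CO(h^4 \log h)}n^{\CO(1)}$.
His result covers graphs of Euler genus $g$ with $h = \CO(g)$, and his proof is the simplest one we are aware of for either parameter.
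It builds a tree decomposition whose bags are obtained by alternating the $2$-dimensional Weisfeiler-Leman algorithm with the splitting of color classes of size two.
Bounding the adhesion of this decomposition takes a long induction, which constructs three disjoint connected subgraphs that each meet all color classes \cite[Lemma 5.4]{Neuen21}.
The bags are then handled by a reduction to Miller's extension \cite{Miller83} of Luks's algorithm to hypergraphs.
We show that a different choice of bags makes all of these steps unnecessary, and gives a better bound.

\begin{theorem}
 \label{thm:main}
 Let $h \geq 2$.
 Isomorphism of (vertex- and arc-colored) $n$-vertex graphs without a $K_{3,h}$ minor can be decided in time $2^{\CO(h \log h)}n^{\CO(1)}$.
\end{theorem}

The idea is as follows.
Individualize a set $X$ of vertices, run Color Refinement, and consider the quotient graph whose nodes are the color classes.
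As a bag we take $X$ together with \emph{all classes that are joined to $X$ by three paths in the quotient graph, disjoint except at their start}.
Such a class $C$ has fewer than $h$ vertices, since the three paths give a $K_{3,|C|}$ minor.
By Menger's Theorem, every connected component outside the bag is adjacent to at most two classes.

This last fact serves two purposes.
First, every component has at most $2h-2$ neighbors, so we can recurse on it and afford to try all bijections on its neighborhood.
Second, whether a bijection between two bags extends to an isomorphism can be checked two classes at a time.
This is the situation one meets for graphs with bounded color classes, and it is solved by the oldest group-theoretic method in the area, due to Babai \cite{Babai79} and Furst, Hopcroft and Luks \cite{FurstHL80}.

Several ingredients are borrowed.
Finding a branching node in a tree of color classes and turning it into a $K_{3,h}$ minor is an argument of Neuen (\cite[Lemma 6.2]{Neuen22} and \cite[Lemma 5.8]{Neuen21}), who uses it to find one small class.
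The use of Menger's Theorem is the familiar reason why the rest of a graph attaches to a $3$-connected component along at most two vertices.
Dynamic programming over tables of bijections between separators is taken from \cite{LokshtanovPPS17,Neuen21}, and running it over a polynomial-size family of subgraphs rather than a single decomposition is in the spirit of \cite{Bodlaender90,OtachiS14}.
What is new is the choice of bags, and the observation that their separators are controlled by connectivity in the quotient graph.

\medskip

Section \ref{sec:preliminaries} fixes notation and states the textbook results we use.
Section \ref{sec:constraints} derives the group-theoretic subroutine.
The key lemma is proved in Section \ref{sec:core} and applied recursively in Section \ref{sec:decomposition}.
Section \ref{sec:algorithm} contains the isomorphism test.

\section{Preliminaries}
\label{sec:preliminaries}

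We write $[m] \coloneqq \{1,\dots,m\}$.
The image of an element or a set $A$ under a map $\varphi$ is $A^\varphi$, the restriction of $\varphi$ to a set $A$ is $\varphi[A]$, and maps are composed from left to right.

\subsection{Graphs}

Graphs are finite, simple and undirected.
Their vertices and arcs (ordered pairs of adjacent vertices) may carry input colors.
These are inherited by induced subgraphs and must be preserved by isomorphisms, and they play no other role.
For $A \subseteq V(G)$, we write $G[A]$ for the induced subgraph and $N_G(A)$ for the set of vertices outside $A$ with a neighbor in $A$.
The set $A$ is \emph{connected} if it is non-empty and $G[A]$ is connected.
We identify connected components with their vertex sets.
A graph has a \emph{$K_{3,h}$ minor} if it contains $3+h$ pairwise disjoint connected sets such that each of the first three is joined by an edge to each of the other $h$.

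Let $A \subseteq V(G)$ and $v \in V(G) \setminus A$.
A \emph{fan} from $v$ to $A$ consists of three paths that start in $v$, end in $A$, and pairwise share only $v$.

\begin{theorem}[Menger, see {\cite[Section 3.3]{Diestel17}}]
 \label{thm:menger}
 There is no fan from $v$ to $A$ if and only if some set $W \subseteq V(G) \setminus \{v\}$ with $|W| \leq 2$ meets every path from $v$ to $A$.
\end{theorem}

In particular, the existence of a fan can be tested in polynomial time.

\subsection{Color Refinement}

Let $H$ be a graph and $X \subseteq V(H)$.
Ignoring the input colors, give every vertex of $X$ a color of its own, and all other vertices one common color.
A round of \emph{Color Refinement} replaces the color of each vertex by the pair formed by this color and the multiset of the colors of its neighbors.
After at most $|V(H)|$ rounds the partition into color classes no longer changes.
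We denote the final partition by $\CP(H,X)$.
It is computable in polynomial time, and the following properties are immediate from the definition.
\begin{enumerate}[label=(C.\arabic*)]
 \item\label{item:cr-stable} Every vertex of $X$ forms a class of its own.
  If there is an edge between two classes $C$ and $D$, then every vertex of $C$ has a neighbor in $D$.
 \item\label{item:cr-invariant} Let $H'$ be another graph, $X' \subseteq V(H')$, and $\sigma\colon X \to X'$ a bijection.
  Refine both graphs in parallel with common color names, where $x$ and $x^\sigma$ start with the same color for all $x \in X$.
  The resulting partitions are $\CP(H,X)$ and $\CP(H',X')$, regardless of $\sigma$, and every isomorphism $H \cong H'$ that extends $\sigma$ preserves the resulting colors.
\end{enumerate}

\subsection{Group Theory}

The group of all permutations of a set $\Omega$ is denoted by $\Sym(\Omega)$.
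A \emph{coset} in a group $\Gamma$ is a set $\Delta\rho$, where $\Delta$ is a subgroup of $\Gamma$ and $\rho \in \Gamma$.
We need a single algorithmic fact, which is provided by the Schreier-Sims algorithm.

\begin{theorem}[\cite{FurstHL80}, see also \cite{Seress03}]
 \label{thm:stabilizer}
 Given generators of a group $\Gamma \leq \Sym(\Omega)$ and a set $A \subseteq \Omega$, one can compute in polynomial time generators of the pointwise stabilizer $\{\gamma \in \Gamma \mid \alpha^\gamma = \alpha \text{ for all } \alpha \in A\}$.
\end{theorem}

\section{Solving Constraints on Pairs of Small Classes}
\label{sec:constraints}

We first put the method of \cite{Babai79,FurstHL80} into the form we need.
Let $C_1,\dots,C_m$ be disjoint sets of size at most $h$, and let $\CI$ be the family of all $I \subseteq [m]$ with $|I| \leq 2$.
For $I \subseteq [m]$ we set
\[C_I \coloneqq \bigcup_{i \in I} C_i \qquad\text{and}\qquad \Gamma_I \coloneqq \prod_{i \in I}\Sym(C_i) \leq \Sym(C_I),\]
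and we write $\Gamma \coloneqq \Gamma_{[m]}$.
For $I \in \CI$, the group $\Gamma_I$ has at most $(h!)^2$ elements.

\begin{lemma}
 \label{la:constraints}
 Suppose we are given, for every $I \in \CI$, the list of elements of a coset $R_I$ in $\Gamma_I$.
 Then one can decide in time $(h! \cdot m)^{\CO(1)}$ whether some $\gamma \in \Gamma$ satisfies $\gamma[C_I] \in R_I$ for all $I \in \CI$.
\end{lemma}

\begin{proof}
 Pick $\rho_I \in R_I$ and let $\Delta_I \coloneqq R_I\rho_I^{-1}$, which is a subgroup of $\Gamma_I$.
 Let $\Omega$ be the set of all pairs $(I,\Delta_I\rho)$ with $I \in \CI$ and $\rho \in \Gamma_I$, so $|\Omega| \leq |\CI| \cdot (h!)^2$.
 The group $\Gamma$ acts on $\Omega$ via $(I,R)^\gamma \coloneqq (I,R \cdot \gamma[C_I])$.
 Let $\Gamma^* \leq \Sym(\Omega)$ be the induced group.
 It is generated by the images of the transpositions within the sets $C_i$.
 Now $\gamma[C_I] \in R_I$ holds exactly if $\gamma$ maps the point $(I,\Delta_I)$ to the point $(I,R_I)$.
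 So we are given points $\alpha_1,\beta_1,\dots,\alpha_k,\beta_k \in \Omega$, where $k = |\CI|$, and ask for an element of $\Gamma^*$ that maps $\alpha_j$ to $\beta_j$ for all $j$.

 We satisfy these conditions one by one, starting with the identity.
 Suppose $\delta \in \Gamma^*$ satisfies the first $j-1$ of them.
 The set of all elements that do so is $\Sigma\delta$, where $\Sigma$ is the pointwise stabilizer of $\{\alpha_1,\dots,\alpha_{j-1}\}$ in $\Gamma^*$.
 Compute generators of $\Sigma$ by Theorem \ref{thm:stabilizer}.
 A breadth-first search from $\alpha_j$ along these generators finds some $\eta \in \Sigma$ with $\alpha_j^\eta = \beta_j^{\delta^{-1}}$ if there is one.
 In that case we continue with $\eta\delta$, and otherwise there is no solution.
\end{proof}

\section{Finding Small Classes and Small Separators}
\label{sec:core}

We now define the bags.
Let $H$ be a graph and $X \subseteq V(H)$.
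The \emph{quotient graph} $Q$ has the classes of $\CP(H,X)$ as its nodes, and two distinct classes are adjacent if $H$ has an edge between them.
By \ref{item:cr-stable}, the set $\CX \coloneqq \{\{x\} \mid x \in X\}$ consists of nodes of $Q$.

\begin{definition}
 A class $C \in \CP(H,X)$ is \emph{anchored} if $C \in \CX$ or there is a fan from $C$ to $\CX$ in $Q$.
 The \emph{core} of $(H,X)$, denoted by $\core(H,X)$, is the union of all anchored classes.
\end{definition}

The core contains $X$ and is computable in polynomial time.
Its definition involves no choices, so every isomorphism $\varphi\colon H \cong H'$ maps $\core(H,X)$ onto $\core(H',X^\varphi)$.
The next lemma is all the structure theory we need.

\begin{lemma}
 \label{la:core}
 Let $h \geq 2$, let $H$ be a graph without a $K_{3,h}$ minor, and let $X \subseteq V(H)$.
 \begin{enumerate}[label=(\alph*)]
  \item\label{item:small} Every anchored class has at most $h-1$ vertices.
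  \item\label{item:two} For every component $Y$ of $H - \core(H,X)$, the set $N_H(Y)$ is contained in the union of at most two anchored classes.
 \end{enumerate}
\end{lemma}

\begin{proof}
 \ref{item:small}
 The classes in $\CX$ are singletons.
 So let $P_1,P_2,P_3$ be a fan from a class $C$ to $\CX$, and let $\{x_i\}$ be the last node of $P_i$.
 Let $U_i$ be the union of the classes on $P_i$ other than $C$.
 The sets $C,U_1,U_2,U_3$ are pairwise disjoint.
 By \ref{item:cr-stable}, every vertex of $C \cup U_i$ except $x_i$ has a neighbor in the next class along $P_i$.
 Hence every vertex of $U_i$ is connected to $x_i$ within $U_i$, and every vertex of $C$ has a neighbor in $U_i$.
 Thus $U_1,U_2,U_3$ and the single vertices of $C$ form a $K_{3,|C|}$ minor, which gives $|C| < h$.

 \ref{item:two}
 We have $N_H(Y) \subseteq \core(H,X)$.
 Suppose that $N_H(Y)$ meets three distinct anchored classes $A_1,A_2,A_3$.
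 The classes that meet $Y$ are not anchored, and they induce a connected subgraph of $Q$ in which each $A_i$ has a neighbor.
 Take a spanning tree of this subgraph and attach $A_1,A_2,A_3$ to it as leaves.
 The three paths between these leaves have a common node $C$.
 This node meets $Y$, and the tree contains a fan from $C$ to $\{A_1,A_2,A_3\}$.

 Since $C$ is not anchored, Theorem \ref{thm:menger} gives a set $W \subseteq V(Q) \setminus \{C\}$ with $|W| \leq 2$ that meets every path from $C$ to $\CX$.
 One of the three paths of our fan avoids $W$, say the one ending in $A_1$.
 In particular $A_1 \notin W$.
 As $A_1$ is anchored, either $A_1 \in \CX$, or there is a fan from $A_1$ to $\CX$, and again one of its paths avoids $W$.
 In both cases $C$ is connected to $\CX$ in $Q - W$, a contradiction.
\end{proof}

\section{A Decomposition into Pieces}
\label{sec:decomposition}

In this section and the next, $h \geq 2$ and $G$ is an $n$-vertex graph without a $K_{3,h}$ minor.
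We write $N$ for $N_G$.
A \emph{piece} is a connected set $Z \subseteq V(G)$, and we let $G_Z \coloneqq G[Z \cup N(Z)]$.

We would like to split a piece $Z$ by removing $\core(G_Z,N(Z))$.
If $Z$ has fewer than three neighbors, this makes no progress, and we individualize one more vertex in all possible ways.
There are few such pieces, so this is affordable, and it spares us a reduction to $3$-connected graphs.

\begin{definition}
 A piece $Z$ is \emph{thin} if $|N(Z)| \leq 2$.
 The \emph{seeds} of a thin piece $Z$ are the sets $N(Z) \cup \{v\}$ for $v \in Z$.
 Any other piece $Z$ has the single seed $N(Z)$.
 For a seed $X$ of $Z$, the components of $G_Z - \core(G_Z,X)$ are the \emph{children} of $(Z,X)$.
 We also call them children of $Z$.
\end{definition}

Since $N(Z) \subseteq X \subseteq \core(G_Z,X)$, every child $Y$ of $Z$ is a piece contained in $Z$.
In particular, $Y$ has the same neighborhood in $G_Z$ as in $G$.

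\begin{theorem}
 \label{thm:decomposition}
 Every child of a piece $Z$ is a proper subset of $Z$.
 Moreover, one can compute in time $n^{\CO(1)}$ a family $\CZ$ of $\CO(n^5)$ pieces such that
 \begin{enumerate}[label=(\Roman*)]
  \item\label{item:closed} $\CZ$ contains all components of $G$ and all children of members of $\CZ$, and
  \item\label{item:adhesion} $|N(Z)| \leq 2h-2$ for all $Z \in \CZ$.
 \end{enumerate}
\end{theorem}

\begin{proof}
 For the first statement we show that $\core(G_Z,X)$ meets $Z$ for every seed $X$.
 If $Z$ is thin, then already $X$ meets $Z$.
 Otherwise $X = N(Z)$ consists of at least three singleton classes.
 If the core missed $Z$, then $Z$ would be a component of $G_Z - \core(G_Z,X)$ adjacent to all of them, contrary to Lemma \ref{la:core}\ref{item:two}.

 For a piece $Y$ we can therefore define recursively $\CD(Y) \coloneqq \emptyset$ if $Y$ is thin, and otherwise
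 \[\CD(Y) \coloneqq \{Y\} \cup \CD(Y_1) \cup \dots \cup \CD(Y_\ell),\]
 where $Y_1,\dots,Y_\ell$ are the children of $Y$.
 In the second case there is only one seed, so the children are pairwise disjoint and together miss a vertex of $Y$.
 By induction, $|\CD(Y)| \leq |Y|$.

 Let $\CZ$ consist of all thin pieces and all members of the sets $\CD(Y)$, where $Y$ is a child of a thin piece.
 Components of $G$ are thin, and a child of a member of $\CZ$ is thin or belongs to one of these sets $\CD(Y)$.
 This gives \ref{item:closed}.
 Every member of $\CZ$ is thin or a child, so \ref{item:adhesion} follows from the two parts of Lemma \ref{la:core}.

 A thin piece $Z$ is a component of $G - N(Z)$, where $|N(Z)| \leq 2$.
 So there are $\CO(n^3)$ thin pieces, and each has at most $n$ seeds.
 For a fixed thin piece and a fixed seed, the children $Y$ are pairwise disjoint, and hence their sets $\CD(Y)$ have at most $n$ members in total.
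 Thus $|\CZ| = \CO(n^5)$, and following the definition computes $\CZ$ in polynomial time.
\end{proof}

\section{The FPT Isomorphism Test}
\label{sec:algorithm}

For pieces $Z$ and $Z'$, define the \emph{table}
\[\Lambda(Z,Z') \coloneqq \{\tau\colon N(Z) \to N(Z') \mid \tau \text{ is a bijection that extends to an isomorphism } G_Z \cong G_{Z'}\}.\]
The algorithm computes these tables for all $Z,Z' \in \CZ$.
Each of them has at most $(2h-2)!$ entries.
We start with the standard way of combining tables.

\begin{lemma}
 \label{la:matching}
 Let $F$ be an induced subgraph of $G$ and $A \subseteq V(F)$, and suppose that $N(Y) \subseteq A$ for every component $Y$ of $F - A$.
 Let $F'$ and $A'$ satisfy the same assumptions.
 Given the tables $\Lambda(Y,Y')$ for all components $Y$ of $F - A$ and $Y'$ of $F' - A'$, one can decide whether a given bijection $\tau\colon A \to A'$ extends to an isomorphism $F \cong F'$, in time polynomial in $n$ and the size of the tables.
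\end{lemma}

\begin{proof}
 We claim that $\tau$ extends if and only if it is an isomorphism $G[A] \cong G[A']$ and there is a bijection $Y \mapsto Y'$ between the components of $F - A$ and those of $F' - A'$ such that $\tau[N(Y)] \in \Lambda(Y,Y')$ for all $Y$.
 An extension of $\tau$ induces such a bijection.
 Conversely, the isomorphisms $G_Y \cong G_{Y'}$ that witness the condition agree with $\tau$ on the sets $N(Y)$.
 As there are no edges between distinct components, they combine with $\tau$ to an isomorphism $F \cong F'$.
 Finding the bijection is a bipartite perfect matching problem.
\end{proof}

The core may be too large to try all bijections on it.
We therefore apply Lemma \ref{la:matching} to two classes at a time, and let Lemma \ref{la:constraints} put the answers together.

\begin{lemma}
 \label{la:step}
 Let $Z,Z' \in \CZ$ have seeds $X,X'$, and let $\sigma\colon X \to X'$ be a bijection.
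 Given the tables $\Lambda(Y,Y')$ for all children $Y$ of $(Z,X)$ and $Y'$ of $(Z',X')$, one can decide in time $2^{\CO(h \log h)}n^{\CO(1)}$ whether $\sigma$ extends to an isomorphism $G_Z \cong G_{Z'}$.
\end{lemma}

\begin{proof}
 Let $B \coloneqq \core(G_Z,X)$ and $B' \coloneqq \core(G_{Z'},X')$.
 Run Color Refinement on $G_Z$ and $G_{Z'}$ as in \ref{item:cr-invariant}.
 An isomorphism that extends $\sigma$ maps $B$ onto $B'$ and preserves the computed colors.
 So we reject unless there is a bijection $\theta\colon B \to B'$ that preserves these colors, and we fix one.
 Let $C_1,\dots,C_m$ be the classes in $B$.
 Then the sets $C_i' \coloneqq C_i^\theta$ are the classes in $B'$.
 By Lemma \ref{la:core}\ref{item:small} we have $|C_i| < h$, and we use the notation of Section \ref{sec:constraints}.
 The bijections $B \to B'$ that preserve the computed colors are the maps $\gamma\theta$ with $\gamma \in \Gamma$, and all of them extend $\sigma$.
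 Our task is thus to decide whether some $\gamma\theta$ extends to an isomorphism $G_Z \cong G_{Z'}$.

 The \emph{type} of a child $Y$ of $(Z,X)$ is the set $\{i \in [m] \mid N(Y) \cap C_i \neq \emptyset\}$.
 It belongs to $\CI$ by Lemma \ref{la:core}\ref{item:two}.
 For $I \in \CI$, let $F_I$ be the subgraph of $G$ induced by $C_I$ and all children of type $I$.
 Define types and graphs $F_I'$ for $(Z',X')$ in the same way, using the classes $C_i'$.
 Let
 \[R_I \coloneqq \{\rho \in \Gamma_I \mid \rho\theta \text{ extends to an isomorphism } F_I \cong F_I'\}.\]

 \begin{claim}
  \label{claim:local}
  For $\gamma \in \Gamma$, the map $\gamma\theta$ extends to an isomorphism $G_Z \cong G_{Z'}$ if and only if $\gamma[C_I] \in R_I$ for all $I \in \CI$.
 \end{claim}
 \begin{proof}
  An isomorphism that extends $\gamma\theta$ maps each $C_i$ onto $C_i'$.
  So it maps the children of type $I$ onto the children of type $I$, and restricts to an isomorphism $F_I \cong F_I'$.

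  Conversely, for each $I \in \CI$ let $\varphi_I\colon F_I \cong F_I'$ agree with $\gamma\theta$ on $C_I$.
  Every vertex of $G_Z - B$ lies in exactly one $F_I$, and every vertex of $G_{Z'} - B'$ in exactly one $F_I'$.
  Hence the maps $\varphi_I$ combine to a bijection $V(G_Z) \to V(G_{Z'})$ that extends $\gamma\theta$.
  Every vertex and every edge of $G_Z$ lies in some $F_I$, and the same holds for $G_{Z'}$ and the graphs $F_I'$.
  So this bijection is an isomorphism.
 \end{proof}

 We compute each $R_I$ by testing the at most $(h!)^2$ elements of $\Gamma_I$ with Lemma \ref{la:matching}.
 If some $R_I$ is empty, we reject.
 Otherwise, let $\rho \in R_I$ be witnessed by $\psi\colon F_I \cong F_I'$.
 The isomorphisms $F_I \cong F_I'$ are exactly the maps $\alpha\psi$, where $\alpha$ is an automorphism of $F_I$.
 Therefore $R_I = \Delta_I\rho$, where $\Delta_I$ is the subgroup of those elements of $\Gamma_I$ that extend to an automorphism of $F_I$.
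 So every $R_I$ is a coset, and Lemma \ref{la:constraints} decides whether some $\gamma \in \Gamma$ satisfies the condition of Claim \ref{claim:local}.
 All steps take time polynomial in $n$ and $(2h)!$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
 Let $G$ be the disjoint union of the input graphs $G_1$ and $G_2$.
 It has no $K_{3,h}$ minor, because $K_{3,h}$ is connected.
 Compute the family $\CZ$ of Theorem \ref{thm:decomposition}.
 We compute $\Lambda(Z,Z')$ for all $Z,Z' \in \CZ$ in order of increasing $|Z|$.
 By Theorem \ref{thm:decomposition}, the tables for all pairs of children are available when we reach $(Z,Z')$.

 If $|N(Z)| \neq |N(Z')|$, the table is empty.
 Otherwise, both pieces are thin or neither is, and we consider each of the at most $(2h-2)!$ bijections $\tau\colon N(Z) \to N(Z')$.
 If neither piece is thin, then $\tau$ is a bijection between their seeds, and Lemma \ref{la:step} decides whether $\tau \in \Lambda(Z,Z')$.
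 If both are thin, then $\tau \in \Lambda(Z,Z')$ if and only if there are $v \in Z$ and $v' \in Z'$ such that $\tau \cup \{v \mapsto v'\}$ extends to an isomorphism $G_Z \cong G_{Z'}$.
 These maps are bijections between seeds, so $\CO(n^2)$ applications of Lemma \ref{la:step} suffice.

 Finally, the components of $G_1$ and $G_2$ belong to $\CZ$.
 So Lemma \ref{la:matching}, applied with $F = G_1$, $F' = G_2$ and $A = A' = \emptyset$, decides whether $G_1 \cong G_2$.
 In total we use Lemma \ref{la:step} at most $|\CZ|^2 \cdot (2h-2)! \cdot \CO(n^2)$ times, and the running time is $2^{\CO(h \log h)}n^{\CO(1)}$.
\end{proof}

\begin{remark}
 The algorithm does not need to know $h$, and its answer is correct on all graphs.
 The excluded minor enters only through Lemma \ref{la:core}\ref{item:small}, which serves to bound the running time.
 The proof of that statement turns an anchored class of size at least $h$ into a $K_{3,h}$ minor.
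 So, given arbitrary graphs and a number $h$, one can within the same time bound either decide isomorphism or output a $K_{3,h}$ minor of one of the graphs.
\end{remark}

By Euler's formula, a bipartite graph with $p \geq 3$ vertices and Euler genus at most $g$ has at most $2p-4+2g$ edges.
The graph $K_{3,2g+3}$ exceeds this bound by one, and taking minors does not increase the Euler genus.
Hence Theorem \ref{thm:main} applies with $h = 2g+3$.

\begin{corollary}
 Let $g \geq 2$.
 Isomorphism of (vertex- and arc-colored) $n$-vertex graphs of Euler genus at most $g$ can be decided in time $2^{\CO(g \log g)}n^{\CO(1)}$.
\end{corollary}

\section{Conclusion}

Graphs without a $K_{3,h}$ minor split recursively into cores with color classes of size less than $h$, and each remaining component attaches to at most two of these classes.
This reduces their isomorphism problem to the classical setting of bounded color classes and gives the running time $2^{\CO(h \log h)}n^{\CO(1)}$.
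We have made no attempt to keep the exponent of $n$ small.

We close with two questions.
The factor $2^{\CO(h \log h)}$ comes only from listing bijections between sets of size $\CO(h)$.
Can it be lowered to $2^{\CO(h)}$, or to a quasipolynomial in $h$, without giving up much simplicity?
Also, is there a similarly short argument for graphs without a $K_{4,h}$ minor?
Part \ref{item:small} of Lemma \ref{la:core} carries over to fans with four paths, but the proof of part \ref{item:two} does not, because a tree with many leaves need not have a node of degree four.

\end{document}
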